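\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hull}{Hull}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GRS}{GRS}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Hulls and the entanglement cost of quantum MDS codes]{Hulls and the entanglement cost of quantum MDS codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An MDS code over $\F_{q^2}$ gives a $q$-ary entanglement-assisted quantum MDS code whose consumption of entanglement is governed by a hull. We prove that for $q=2^m$ the Euclidean hull can replace the Hermitian hull, at the price of half an ebit per coordinate. It follows that an $[[n,n-2k+c,k+1;c]]_q$ MDS code exists for every length $n\le q^2$, every $k\le n/2$, and every $c$ with $n/(2m)\le c\le k$. Thus a vanishing rate of entanglement suffices at all these lengths and distances. We show that the Hermitian construction cannot achieve this with generalized Reed--Solomon codes: for $k\ge q$ it always needs at least $(k-q+1)^2/n$ pairs, and this bound is asymptotically sharp. Finally, we minimize the entanglement over all additive equivalences. The Reed--Solomon code of length $n=q^2-1$ and rate one half costs exactly $(1/2+o(1))n$ ebits when $q$ is even, and on the order of $n\log q$ ebits when $q$ is odd.
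\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be an $[n,k]$ code over $\F_{q^2}$, and let $\hull_h(C)$ be its intersection with its Hermitian dual. In the framework of Brun, Devetak, and Hsieh~\cite{BDH}, $C$ defines an $[[n,n-2k+c,\delta;c]]_q$ entanglement-assisted quantum error-correcting code (EAQECC) that consumes $c=k-\dim\hull_h(C)$ maximally entangled pairs of qudits~\cite{WB,GHMR}. If $C$ is MDS and $k\le n/2$, then $\delta=k+1$, and the quantum code meets the Singleton bound~\cite{GHW}. It is then called an EAQMDS code. The net rate $(n-2k)/n$ does not depend on $c$, so the issue is how small $c$ can be made.

Making $c$ larger is well understood. For $q>2$, Carlet, Mesnager, Tang, Qi, and Pellikaan~\cite{CMTQP} found an equivalent code with trivial Hermitian hull, and Luo, Ezerman, Grassl, and Ling~\cite{LEGL} showed that all intermediate dimensions occur. Anderson, Camps-Moreno, L\'opez, Matthews, Ruano, and Soprunov~\cite{ACLMRS} extended this to the relative hull of two codes. They deduced that $[[n,n-2k+c,k+1;c]]_q$ EAQMDS codes exist for all $0\le c\le k\le n/2$ when $q>2$ and $n\le q+1$. Making $c$ smaller is the difficult direction. It is the question in the title of~\cite{LEGL}; see also~\cite{Chen1,BWK}.

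Classical MDS codes over $\F_{q^2}$ reach length $q^2+1$, far beyond $q+1$. Chen~\cite{Chen2} obtained EAQMDS codes of all these lengths, but $c$ is not guaranteed to be small. Codes with smaller $c$ are known for many special lengths, for example from~\cite{FFLZ,PPLA,SEL,LCCLL}. For long codes of large distance, all the constructions we know use Hermitian hulls and consume a positive fraction of $n$ pairs. Ball~\cite{Ball} proved that a generalized Reed--Solomon (GRS) code with $k>q$ is never Hermitian self-orthogonal; see also~\cite{BV}. Without assistance, Hontarenko and \.Zyczkowski~\cite{HZ} recently reached distance $n/2+1$ at the even lengths $n\le 2q$, for odd $q$.

In this paper we show that in characteristic two, a vanishing rate of entanglement is enough for the whole range of lengths and distances. Our main result, Theorem~\ref{thm:main}, states that for $q=2^m\ge4$ there is an
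\[
[[n,\ n-2k+c,\ k+1;\ c]]_q
\]
EAQMDS code whenever
\[
n\le q^2,\qquad k\le \frac n2,\qquad \frac{n}{2m}\le c\le k .
\]
It also covers $n=q^2+1$ and $k>n/2$. In comparison with~\cite[Theorem~5.5]{ACLMRS}, the range of lengths is squared, and only the first $n/(2m)$ values of $c$ are left out.

The method is to allow an arbitrary $\F_2$-linear bijection in each coordinate, where monomial equivalence allows only a scalar. This amounts to choosing a symplectic form in each coordinate. The Euclidean form $\Tr(xy)$ is not symplectic, but it becomes so after a correction of rank one. Hence Euclidean self-orthogonal codes over $\F_{q^2}$ give $q$-ary quantum codes that need at most $n/2$ ebits (Theorem~\ref{thm:euclid}). The corrected form is the familiar commutation form of Majorana operators~\cite{BTL}, and varying the symplectic form from one coordinate to another goes back to the puncture code of Rains~\cite{Rains}.

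We then prove that this result is tight in three senses. First, the Hermitian construction cannot match it. Theorem~\ref{thm:herm} shows that a GRS code with $k\ge q$, for any evaluation points and multipliers, has
\[
k-\dim\hull_h(C)\ \ge\ \frac{(k-q+1)^2}{n}.
\]
This is asymptotically sharp when $n$ divides $q^2-1$ and $k/q\to\infty$. Second, half an ebit per coordinate is the exact price. For the GRS codes of length $n=q^2-1$ and rate one half, no choice of symplectic forms needs fewer than $(1/2-o(1))n$ ebits. Third, characteristic two is essential, since for odd $q$ these codes need at least $(n\log_2q)/216$ ebits. The last two statements form Theorem~\ref{thm:half}.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:reduce} contains the construction. Sections~\ref{sec:herm} and~\ref{sec:symp} contain the lower bounds, first for the Hermitian form and then for all forms. Section~\ref{sec:appl} gives the resulting quantum codes, including fermionic MDS codes that need no assistance. Section~\ref{sec:final} says what remains open.

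\section{Preliminaries}\label{sec:prelim}

Throughout, $q=p^m$ with $p$ prime, $\F=\F_{q^2}$, and $\Tr\colon\F\to\F_p$ is the absolute trace. Subsection~\ref{sub:hulls} recalls hulls and GRS codes, Subsection~\ref{sub:frames} defines the entanglement cost, and Subsection~\ref{sub:quantum} relates it to quantum codes.

\subsection{Hulls and Reed--Solomon codes}\label{sub:hulls}
A code is an $\F$-linear subspace of $\F^n$. We write $C^\perp$ for the Euclidean dual, $C^{p^j}$ for the coordinatewise image of $C$ under $x\mapsto x^{p^j}$, and $\star$ for the coordinatewise product. As in~\cite{ACLMRS}, the relative hull of $C_1$ with respect to $C_2$ is $\hull_{C_2}(C_1)=C_1\cap C_2^\perp$. Its codimension in $C_1$ is $\rk(G_1G_2^T)$, where $G_i$ generates $C_i$. The Euclidean and Hermitian hulls are $\hull(C)=\hull_C(C)$ and $\hull_h(C)=\hull_{C^q}(C)$.

\begin{theorem}[\cite{CMTQP}]\label{thm:lcd}
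If $q>2$, then for every code $C\subseteq\F^n$ there is $v\in(\F^*)^n$ with $\hull_h(v\star C)=\{0\}$.
\end{theorem}

Let $P_k$ be the space of polynomials over $\F$ of degree less than $k$. For distinct $a_1,\dots,a_n\in\F$ and $v\in(\F^*)^n$, put
\[
\GRS_k(a,v)=\{(v_1f(a_1),\dots,v_nf(a_n)) \mid f\in P_k\}.
\]
This is an $[n,k]$ MDS code, and $n\le q^2$. When $n=q^2$, appending the coefficient of $x^{k-1}$ gives an MDS code of length $q^2+1$, which we call the extended code.

\subsection{Symplectic frames}\label{sub:frames}

\begin{definition}
A {\it frame} is a tuple $\beta=(\beta_1,\dots,\beta_n)$ of nondegenerate alternating $\F_p$-bilinear forms $\beta_s\colon\F\times\F\to\F_p$. We also write $\beta(x,y)=\sum_s\beta_s(x_s,y_s)$ for $x,y\in\F^n$. For a code $C$, let $C^{\perp_\beta}$ be its dual under this form, and let $\hull_\beta(C)=C\cap C^{\perp_\beta}$. Define
\[
e_\beta(C)=\tfrac12\left(\dim_{\F_p}C-\dim_{\F_p}\hull_\beta(C)\right),\qquad e(C)=\min_\beta e_\beta(C).
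\]
We call $e(C)$ the {\it entanglement cost} of $C$.
\end{definition}

The number $2e_\beta(C)$ is the rank of the alternating form $\beta$ on $C$, so $e_\beta(C)$ is an integer. All nondegenerate alternating forms on $\F$ are equivalent. Therefore, varying the frame is the same as fixing one form and applying an $\F_p$-linear bijection to each coordinate of $C$. In particular, monomially equivalent codes have the same cost.

\begin{remark}\label{rem:herm}
Fix $\theta\in\F^*$ with $\theta^q=-\theta$. The frame with $\beta_s(x,y)=\Tr(\theta xy^q)$ for all $s$ gives the Hermitian construction, and
\[
e_\beta(C)=m\,(k-\dim\hull_h(C))
\]
for an $[n,k]$ code $C$. If $q$ is prime, every nondegenerate alternating form on $\F$ is $\Tr(\theta v^{q+1}xy^q)$ for some $v\in\F^*$. In that case $e(C)$ is the minimum of $k-\dim\hull_h(v\star C)$ over $v\in(\F^*)^n$.
\end{remark}

\subsection{Quantum codes}\label{sub:quantum}
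An $[[n,\kappa,\delta;c]]_q$ code encodes $\kappa$ qudits of dimension $q$ into $n$ qudits, has distance $\delta$, and consumes $c$ maximally entangled pairs of qudits. The receiver's halves of the pairs are noiseless. If $\delta-1\le n/2$, then $2(\delta-1)\le n-\kappa+c$ by~\cite{GHW}, and the code is EAQMDS when equality holds. An ebit is a maximally entangled pair of qubits.

A symplectic basis for $\beta_s$ identifies the $s$-th copy of $\F$ with the labels of the Pauli operators on $m$ systems of dimension $p$, that is, on one qudit. The construction over $\F_p$ of~\cite{BDH,WB}, as stated in \cite[Theorem~1]{GHMR}, then reads as follows.

\begin{theorem}\label{thm:stab}
Let $C$ be an $[n,k]$ code over $\F$, let $\beta$ be a frame, and put $e=e_\beta(C)$. There is an EAQECC on $n$ qudits of dimension $q$ that encodes $m(n-2k)+e$ systems of dimension $p$ and consumes $e$ maximally entangled pairs of such systems. Its distance is $\delta=\wt(C^{\perp_\beta}\setminus\hull_\beta(C))$. If $e=mc$ for an integer $c$, it is an $[[n,n-2k+c,\delta;c]]_q$ code.
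\end{theorem}

As usual, $\delta$ means $\wt(C^{\perp_\beta})$ when nothing is encoded, and the code is pure if $\delta=\wt(C^{\perp_\beta})$. The frame affects $e$, but not the following bound.

\begin{lemma}\label{lem:dist}
In Theorem~\ref{thm:stab}, $\delta\ge\wt(C^{\perp_\beta})=d(C^\perp)$. If $C$ is MDS and $k<n$, then $\delta=k+1$ and the quantum code is pure.
\end{lemma}

\begin{proof}
Write $\beta_s(x,y)=\Tr(xL_s(y))$, where $L_s$ is an $\F_p$-linear bijection of $\F$, and let $L=(L_1,\dots,L_n)$. Since $C$ is $\F$-linear, $C^{\perp_\beta}=L^{-1}(C^\perp)$, and $L$ preserves weights. If $C$ is MDS, then $C^\perp$ is generated as a group by its words of weight $k+1$. The same holds for $C^{\perp_\beta}$, so every proper subgroup of it misses such a word.
\end{proof}

\section{Reducing the entanglement}\label{sec:reduce}

In this section $q=2^m$. The Euclidean form $\Tr(xy)$ on $\F$ is symmetric, and it fails to be alternating only through the linear function $\Tr(x^2)=\Tr(x)$. This can be repaired cheaply.

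\begin{theorem}[Euclidean construction]\label{thm:euclid}
Let $q=2^m$. The forms
\begin{equation}\label{eq:form}
\beta_s(x,y)=\Tr(xy)+\Tr(x)\Tr(y),\qquad 1\le s\le n,
\end{equation}
constitute a frame, and every $[n,k]$ code $C$ over $\F$ satisfies
\[
e_\beta(C)\le m\,(k-\dim\hull(C))+\frac n2 .
\]
\end{theorem}

\begin{proof}
We have $\beta_s(x,x)=\Tr(x^2)+\Tr(x)^2=0$. Next, $\beta_s(x,y)=\Tr(x(y+\Tr y))$, so an element $y$ of the radical satisfies $y=\Tr y\in\F_2$. As $[\F:\F_2]=2m$ is even, $\Tr$ vanishes on $\F_2$, and $y=0$. Thus $\beta$ is a frame.

On $C$, the form $\beta$ is the sum of $\Tr(x\cdot y)$ and $\sum_s\Tr(x_s)\Tr(y_s)$. The radical of the first is $\hull(C)$, so its rank over $\F_2$ is $2m(k-\dim\hull(C))$. The second has rank at most $n$.
\end{proof}

\begin{example}
Let $C=\GRS_k(a,1)$ with $n=q^2$ and $k=n/2$. This code is self-dual, so $\beta$ reduces on $C$ to the dot product of the trace vectors. The binary dual of the trace code $\Tr(C)$ is $C\cap\F_2^n$. This code contains the all-ones word, and its nonzero words have weight greater than $n/2$, so it contains no other nonzero word. Hence $\Tr(C)$ is the even-weight code, on which the dot product has rank $n-2$. Therefore $e_\beta(C)=n/2-1$.
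\end{example}

To obtain whole numbers of qudit pairs, we raise $e_\beta(C)$ one unit at a time. This is the counterpart for frames of the stepwise hull reductions in~\cite{LEGL,ACLMRS}.

\begin{lemma}\label{lem:steps}
Let $q=2^m\ge4$, and let $C$ be an $[n,k]$ code over $\F$. For every integer $e$ with $e(C)\le e\le mk$, there is a frame $\beta$ with $e_\beta(C)=e$.
\end{lemma}

\begin{proof}
The value $mk$ is attained, by Theorem~\ref{thm:lcd} and Remark~\ref{rem:herm}. The group $\mathrm{GL}_{2m}(\F_2)$ acts transitively on the nondegenerate alternating forms on $\F$, and it is generated by the transvections $\tau(x)=x+\lambda(x)u$. Any two frames are therefore joined by a sequence of steps, each replacing one form $\gamma$ by $\gamma(\tau\,\cdot,\tau\,\cdot)$. The difference
\[
\gamma(\tau x,\tau y)-\gamma(x,y)=\lambda(x)\gamma(u,y)+\lambda(y)\gamma(x,u)
\]
has rank at most two. So each step changes $e_\beta(C)$ by at most one, and every intermediate value occurs.
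\end{proof}

\begin{corollary}\label{cor:euclid}
Let $q=2^m\ge4$, and let $C$ be an $[n,k]$ code over $\F$ with $k<n$. For every integer $c$ with
\[
k-\dim\hull(C)+\frac{n}{2m}\le c\le k,
\]
there is an $[[n,n-2k+c,\delta;c]]_q$ code with $\delta\ge d(C^\perp)$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:euclid} and Lemma~\ref{lem:steps} give a frame with $e_\beta(C)=mc$. Now use Theorem~\ref{thm:stab} and Lemma~\ref{lem:dist}.
\end{proof}

The CSS construction also uses the Euclidean hull of $C$, but it gives qudits of dimension $q^2$. In Corollary~\ref{cor:euclid} the dimension is $q$.

\section{Bounding the Hermitian hull}\label{sec:herm}

From now on $p$ is arbitrary. The next lemma bounds the relative hull of a GRS code with respect to any rescaled Frobenius image of it.

\begin{lemma}\label{lem:rank}
Let $r$ be a power of $p$ with $r\le k$. Let $T\subseteq\F$ satisfy $k\le|T|\le n$, and let $w_a\in\F^*$ for $a\in T$. Put $L=\lceil(n-k)/r\rceil$. Then the matrix $M=\left(\sum_{a\in T}w_a\,a^{i+rj}\right)_{0\le i,j<k}$ satisfies
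\[
\rk M\ge\frac{(k-L)(k-r+1)}{n}.
\]
\end{lemma}

\begin{proof}
We may assume $L<k$. Write $\rho=\rk M$ and $\sigma=|T|$, and consider the functionals $\phi_j(f)=\sum_{a\in T}w_af(a)a^{rj}$. The common kernel $H$ of $\phi_0,\dots,\phi_{k-1}$ in $P_k$ has codimension $\rho$. Let
\[
V=H+x^rH+\dots+x^{rL}H.
\]
Then $\phi_j$ vanishes on $V$ for $0\le j<k-L$. These $k-L$ functionals are independent on $P_\sigma\cong\F^T$, because the elements $a^r$ are distinct and $\sigma\ge k$. Hence $V\cap P_\sigma$ has codimension at least $k-L$ in $P_\sigma$.

Let $\Gamma$ be the set of the $\rho$ integers in $[0,k)$ that are not degrees of elements of $H$. Let $\Gamma'$ be the set of integers in $[0,\sigma)$ that are not of the form $d+r\ell$ with $d\in[0,k)\setminus\Gamma$ and $0\le\ell\le L$. Every integer in $[0,\sigma)\setminus\Gamma'$ is the degree of an element of $V$. Therefore $|\Gamma'|\ge k-L$.

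We now bound $|\Gamma'|$ from above. Put $u=\lfloor k/r\rfloor\ge1$, and fix a residue class modulo $r$. Suppose it has $\kappa\ge u$ elements in $[0,k)$, of which $\gamma$ lie in $\Gamma$. It has $\kappa+L$ elements in the interval $[0,k+rL)$, which contains $[0,\sigma)$. If $\gamma<\kappa$, the sums $d+r\ell$ in this class take at least $\kappa-\gamma+L$ values, all in $[0,k+rL)$. So the class has at most $\gamma$ elements in $\Gamma'$. If $\gamma=\kappa$, it has at most $\kappa+L\le\gamma(1+L/u)$ elements in $\Gamma'$. Summing over the classes gives
\[
k-L\le\rho\,\frac{u+L}{u}.
\]
Finally, $ru\ge k-r+1$ and $rL\le n-k+r-1$, so $u/(u+L)\ge(k-r+1)/n$.
\end{proof}

\begin{theorem}\label{thm:herm}
Let $q\le k\le n\le q^2$. Every $[n,k]$ GRS code $C$ over $\F$ satisfies
\[
k-\dim\hull_h(C)\ge\frac{(k-q+1)^2}{n}.
\]
If $n$ divides $q^2-1$, there is such a code with
\[
k-\dim\hull_h(C)\le\frac{q+1}{q}\cdot\frac{(k+q)^2}{n}.
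\]
Thus, when $n$ divides $q^2-1$ and $k/q\to\infty$, the least number of pairs used by the Hermitian construction on GRS codes is $(1+o(1))k^2/n$.
\end{theorem}

\begin{proof}
For $C=\GRS_k(a,v)$, the number $k-\dim\hull_h(C)$ is the rank of the matrix $\left(\sum_sv_s^{q+1}a_s^{i+qj}\right)_{0\le i,j<k}$. Apply Lemma~\ref{lem:rank} with $r=q$, and note that $L\le q-1$.

For the second claim, let the $a_s$ be the $n$-th roots of unity and let $v=1$. The $(i,j)$ entry is nonzero only if $n$ divides $i+qj$. There are at most $(q+1)(k-1)/n+1\le(q+1)(k+q)/n$ multiples of $n$ in $[0,(q+1)(k-1)]$. Each has at most $\lceil k/q\rceil\le(k+q)/q$ representations as $i+qj$ with $0\le i,j<k$. The rank is at most the number of nonzero entries.
\end{proof}

The second inequality is a routine count, of the kind used in the constructions cited in the introduction. The first shows that no other evaluation points or multipliers do asymptotically better.

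\section{Bounding the symplectic hull}\label{sec:symp}

We now bound $e_\beta(C)$ from below for all frames at once. Put $\mu=2m$.

\subsection{Reduction to relative hulls}
Every $\F_p$-bilinear form on $\F$ has a unique expression $\sum_{j\in\Z/\mu}\Tr(w_jxy^{p^j})$ with $w_j\in\F$. Given a frame, write
\[
\beta_s(x,y)=\sum_{j\in\Z/\mu}\Tr\left(w_{j,s}\,xy^{p^j}\right),\qquad w_j=(w_{j,1},\dots,w_{j,n}).
\]
Extend scalars to $\F$ through the isomorphism $\F\otimes_{\F_p}\F\cong\F^{\mu}$ that sends $x\otimes1$ to $(x^{p^i})_{i\in\Z/\mu}$. The form $\beta_s$ acquires the matrix
\[
W_s(i,j)=w_{j-i,s}^{\,p^i},\qquad i,j\in\Z/\mu .
\]
This matrix is invertible and skew-symmetric, with zero diagonal. Consequently, the set
\[
J_s=\{j\in\Z/\mu\mid w_{j,s}\ne0\}
\]
is nonempty, does not contain $0$, and equals $-J_s$. A code $C$ becomes $\bigoplus_iC_i$, where $C_i=C^{p^i}$. Therefore $2e_\beta(C)$ is the rank on $\bigoplus_iC_i$ of the alternating $\F$-bilinear form
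\begin{equation}\label{eq:B}
B(f,g)=\sum_s\sum_{i,j}W_s(i,j)\,f_{i,s}\,g_{j,s},\qquad f,g\in(\F^n)^{\mu}.
\end{equation}

\begin{lemma}\label{lem:row}
Let $C$ be an $[n,k]$ code, and put $X=\sum_jw_j\star C_j$. Then $e_\beta(C)\ge k-\dim\hull_X(C)$.
\end{lemma}

\begin{proof}
The summand $C_0=C$ is totally isotropic for $B$, since $w_0=0$. Its intersection with the radical of $B$ on $\bigoplus_iC_i$ is $C\cap X^\perp$. Modulo the radical, a totally isotropic subspace has dimension at most half the rank.
\end{proof}

\begin{theorem}\label{thm:general}
Let $q\le k\le n\le q^2$. Every $[n,k]$ GRS code $C$ over $\F$ satisfies
\[
e(C)\ge\frac{(3k-n-2)(k-q+1)}{2n}.
\]
\end{theorem}

\begin{proof}
We may assume $C=\GRS_k(a,1)$. Fix a frame. Suppose first that $\wt(w_j)\le k$ for all $j$. As $C_j$ is MDS, $w_j\star C_j$ consists of all vectors supported in $\supp w_j$. These supports cover all the coordinates, so $X=\F^n$. Lemma~\ref{lem:row} gives $e_\beta(C)\ge k$, which is enough.

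Otherwise $\wt(w_j)>k$ for some $j$. Since $\supp w_j=\supp w_{-j}$, we may take $1\le j\le m$. Put $r=p^j$, so that $2\le r\le q$. By Lemma~\ref{lem:row}, $e_\beta(C)$ is at least the codimension in $C$ of $C\cap(w_j\star C_j)^\perp$. This is the rank of the matrix of Lemma~\ref{lem:rank}, with $T=\{a_s\mid w_{j,s}\ne0\}$. It remains to note that $L\le(n-k)/2+1$.
\end{proof}

If $k=\lfloor n/2\rfloor$ and $n/q\to\infty$, this gives $e(C)\ge(1/8-o(1))n$. For even $q$, the upper bound $e(C)\le n/2$ in \eqref{eq:cost} below is therefore within a factor $4+o(1)$ of the truth at all such lengths. At length $q^2-1$ we can close the gap.

\subsection{Long codes of rate one half}

\begin{theorem}\label{thm:half}
Let $C$ be a GRS code over $\F$ of length $n=q^2-1$ and dimension $k=\lfloor n/2\rfloor$. The following hold as $q\to\infty$.
\begin{enumerate}
\item[(i)] If $q$ is even, then $e(C)=(1/2+o(1))\,n$.
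\item[(ii)] If $q=p^m$ is odd, then $mn/216\le e(C)\le(1/4+o(1))\,mn$. If $q$ is prime, then $e(C)=(1/4+o(1))\,n$.
\end{enumerate}
\end{theorem}

A maximally entangled pair of $p$-level systems is worth $\log_2p$ ebits. So the cost in (ii) is of order $n\log q$ ebits.

We first set up the proof. After a translation and a rescaling, the evaluation set is $\F^*$ and the multipliers are $1$. We index the coordinates by $s\in\F^*$ and identify $\F^n$ with the algebra $R$ of functions on $\F^*$, writing products without $\star$. Put $Q=q^2$, and let $x_i\in R$ be the function $s\mapsto s^{p^i}$. For each $i\in\Z/\mu$, the powers $x_i^a$ with $0\le a<n$ form a basis of $R$, and those with $0\le a<k$ span $C_i$.

For $I\subseteq\Z/\mu$, let $g_I=\prod_{i\in I}x_{i-1}$. For every $j$ we have
\begin{equation}\label{eq:digits}
g_I=x_j^{a_I(j)},\qquad\text{where}\quad a_I(j)=\sum_{\substack{0\le t<\mu\\ j-t\in I}}p^{\mu-1-t}.
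\end{equation}
Thus multiplication by $g_I$ shifts the exponents of $C_j$ by a large amount when $j\in I$, and by a smaller amount otherwise. The next lemma exploits this. We write $W[I,J]$ for the submatrix of $W$ with rows $I$ and columns $J$.

\begin{lemma}\label{lem:cut}
Let $I,J\subseteq\Z/\mu$, let $1\le\ell\le k$, and let $g_1,g_2,g_3\in R$. Assume that
\begin{enumerate}
\item[(a)] $g_1C_i+g_2C_i+g_3C_i=R$ for every $i\in I$, and
\item[(b)] for every $j\in J$, each $g_\nu$ equals $x_j^a$ for some $0\le a\le k-\ell$.
\end{enumerate}
Then every frame satisfies
\[
\frac{\ell}{n}\sum_s\rk W_s[I,J]\le6\,e_\beta(C).
\]
\end{lemma}

\begin{proof}
Let $H$ be the set of elements of $\bigoplus_{i\in I}C_i$ that are orthogonal to $\bigoplus_{j\in J}C_j$ under $B$. Its codimension is at most $2e_\beta(C)$. By (a), the space $V=g_1H+g_2H+g_3H$ has codimension at most $6e_\beta(C)$ in $R^I$.

Let $D=\bigoplus_{j\in J}\langle1,x_j,\dots,x_j^{\ell-1}\rangle$. By (b), $g_\nu D\subseteq\bigoplus_{j\in J}C_j$. Formula \eqref{eq:B} shows that $B(g_\nu f,d)=B(f,g_\nu d)$, so $V$ is orthogonal to $D$. Hence $B$ has rank at most $6e_\beta(C)$ on $R^I\times D$.

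Now let $S$ consist of $\ell$ points at which $\rk W_s[I,J]$ is largest. By interpolation, the elements of $D$ take arbitrary values on $S$. Pairing them with the elements of $R^I$ supported on $S$ shows that the rank of $B$ on $R^I\times D$ is at least $\sum_{s\in S}\rk W_s[I,J]$. The claim follows.
\end{proof}

The following lemma is the place where odd characteristic matters. In characteristic two it fails for the matrix of the form \eqref{eq:form}, all of whose entries off the diagonal equal $1$.

\begin{lemma}\label{lem:skew}
Let $W$ be an invertible skew-symmetric $\mu\times\mu$ matrix over a field of odd characteristic. If $I$ is a uniformly random set of indices, then the expected value of $\rk W[I,I^c]$ is at least $\mu/12$.
\end{lemma}

\begin{proof}
Put $\rho(I)=\rk W[I,I^c]$, and let $\rho=\rho(I_*)$ be its maximum. Choose disjoint sets $I_0,J_0$ of size $\rho$ with $W[I_0,J_0]$ invertible, and let $K$ consist of the other indices. The matrix
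\[
A=W[K,J_0]\,W[I_0,J_0]^{-1}\,W[I_0,K]
\]
has rank at most $\rho$. For distinct $i,j\in K$, the matrix $W[I_0\cup\{i\},J_0\cup\{j\}]$ is singular by maximality, so $W(i,j)=A(i,j)$. Skew-symmetry gives $2W[K,K]=A-A^T$, and hence $\rk W[K,K]\le2\rho$. Restoring the $2\rho$ deleted rows and the $2\rho$ deleted columns, we get $\mu\le6\rho$.

Let $D_I$ be the diagonal matrix with entries $-1$ on $I$ and $1$ elsewhere. Then $W-D_IWD_I$ has rank $2\rho(I)$. With $I'=I\mathbin{\triangle}I_*$, we have
\[
W-D_{I_*}WD_{I_*}=(W-D_IWD_I)+D_I(W-D_{I'}WD_{I'})D_I .
\]
So $\rho\le\rho(I)+\rho(I')$. Both $I$ and $I'$ are uniformly distributed, and thus the mean of $\rho(I)$ is at least $\rho/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}\,{\rm(ii)}]
The upper bound and the prime case follow from Theorem~\ref{thm:herm} and Remark~\ref{rem:herm}. For the lower bound, fix a frame. By Lemma~\ref{lem:skew}, there is a set $I$ with $\sum_s\rk W_s[I,I^c]\ge n\mu/12$. We apply Lemma~\ref{lem:cut} with $J=I^c$ and the functions
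\[
1,\qquad g_I^{(p-1)/2},\qquad g_I^{p-1}.
\]
Here $k=n/2$. For $i\in I$, formula \eqref{eq:digits} gives $Q/p\le a_I(i)\le n/(p-1)$. So $b=(p-1)a_I(i)/2$ satisfies $b\le k$ and $2b+k\ge n$. The intervals $[0,k)$, $[b,b+k)$, and $[2b,2b+k)$ therefore cover $[0,n)$, which proves (a). For $j\notin I$ we have $(p-1)a_I(j)\le Q/p-1\le n/3$. Thus (b) holds with $\ell=k-Q/p+1\ge n/6$. We obtain $6e_\beta(C)\ge n\mu/72$, that is, $e_\beta(C)\ge mn/216$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}\,{\rm(i)}]
Here $k=Q/2-1$. Since $\sum_{s\in\F^*}s^a=0$ for $0<a<n$, the code $xC$ is self-orthogonal, where $x=x_0$. Theorem~\ref{thm:euclid} gives $e(C)\le n/2$.

For the lower bound, fix $0<\varepsilon<1$, let $m$ be large in terms of $\varepsilon$, and let $\beta$ be a frame with $e_\beta(C)=e(C)\le n/2$. Call a point $s$ {\it sparse} if $|J_s|\le\varepsilon\mu$, and {\it dense} otherwise.

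\smallskip
Step 1: There are at most $84(\varepsilon+5/\mu)n$ sparse points.

Put $z=\varepsilon\mu+5$. Form a random set $I_0\subseteq\Z/\mu$ by including each index independently with probability $1/(2z)$. Let $I$ consist of those $i\in I_0$ for which none of $i\pm1,i\pm2$ lies in $I_0$. Let $J$ be the complement of $I\cup(I-1)$. We apply Lemma~\ref{lem:cut} to the functions $1$, $g_{I-1}$, and $g_I$.

Distinct elements of $I$ are at least $3$ apart. So each nonempty sum \eqref{eq:digits}, for $I$ or for $I-1$, is less than $8/7$ times its largest term. For $i\in I$, this gives
\[
Q/4\le a_{I-1}(i)<2Q/7,\qquad Q/2\le a_I(i)<4Q/7 .
\]
The intervals of length $k$ that start at $0$, $a_{I-1}(i)$, and $a_I(i)$ then cover $[0,n)$, which proves (a). For $j\in J$, both $a_{I-1}(j)$ and $a_I(j)$ are less than $2Q/7$. Thus (b) holds with $\ell=k-\lfloor2Q/7\rfloor\ge n/7$. For every outcome, we conclude that
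\begin{equation}\label{eq:sum}
\sum_s\rk W_s[I,J]\le42\,e_\beta(C)\le21n .
\end{equation}

Let $s$ be sparse. Since $J_s=-J_s$, we can choose $j_s\in J_s$ with $j_s\ne-1$. Call an index $i$ {\it good} if $i\in I_0$ and $I_0$ contains none of
\[
i\pm1,\quad i\pm2,\quad i+j_s,\quad i+j_s+1,\quad i+j_s-j\ \ (j\in J_s\setminus\{j_s\}).
\]
These are at most $z$ indices, all different from $i$. So $i$ is good with probability at least $1/(4z)$. If $i$ is good, then $i\in I$ and $i+j_s\in J$, and the only nonzero entry of $W_s[I,J]$ in column $i+j_s$ lies in row $i$. Hence $\rk W_s[I,J]$ is at least the number of good indices, and its mean is at least $\mu/(4z)$. Taking expectations in \eqref{eq:sum} completes Step 1.

\smallskip
Step 2: Let $Z\subseteq R$ be the space of functions supported on the dense points, and let $X=\sum_jw_jC_j$. Then $\dim(X+Z)-\dim X<\varepsilon n$.

Suppose not. Then $\dim(Y+Z)-\dim Y\ge\varepsilon n$ for every subspace $Y$ of $X$. Put $K=\lceil8/\varepsilon^2\rceil+1$ and $\Delta=\lfloor\varepsilon\mu/(2K)\rfloor$. We choose indices $j_1,\dots,j_K$ so that the spaces $Y_t=\sum_{\tau\le t}w_{j_\tau}C_{j_\tau}$ satisfy $\dim Y_t\ge\dim Y_{t-1}+\varepsilon^2n/8$, starting from $Y_0=0$. This gives the contradiction $\dim Y_K>n$.

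Let $Y=Y_{t-1}$. There is a set $E$ of at least $\varepsilon n$ dense points whose indicator functions are independent modulo $Y$. Call $j$ {\it forbidden} if $j_\tau-j\in\{0,\dots,\Delta-1\}$ in $\Z/\mu$ for some $\tau<t$. At most $\varepsilon\mu/2$ indices are forbidden, so for each $s\in E$ the set $J_s$ has more than $\varepsilon\mu/2$ elements that are not. By averaging, there is an index $j$, not forbidden, such that $w_j$ is nonzero on at least $\varepsilon^2n/2$ points of $E$. Consequently,
\[
\dim(Y+w_jR)\ge\dim Y+\varepsilon^2n/2 .
\]
Take $j_t=j$, and put $\eta=\dim Y_t-\dim Y$ and $g=x_{j-1}$. Since $g=x_j^{Q/2}$, the space $C_j+gC_j$ has codimension one in $R$. As $Y_t+gY_t$ contains $Y+w_j(C_j+gC_j)$, we get
\[
\dim(Y_t+gY_t)\ge\dim Y+\varepsilon^2n/2-1 .
\]
On the other hand, $j$ is not forbidden. So for each $\tau<t$, formula \eqref{eq:digits} gives $g=x_{j_\tau}^a$ with $0\le a\le2^{-\Delta}n$. Therefore $C_{j_\tau}$ has codimension at most $2^{-\Delta}n$ in $C_{j_\tau}+gC_{j_\tau}$. It follows that
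\[
\dim(Y_t+gY_t)\le\dim(Y+gY)+2\eta\le\dim Y+K2^{-\Delta}n+2\eta .
\]
Since $\Delta\to\infty$ with $m$, the last two displays give $\eta\ge\varepsilon^2n/8$. This completes Step 2.

\smallskip
The two steps show that $\codim X\le(85\varepsilon+420/\mu)n$. By Lemma~\ref{lem:row},
\[
e(C)\ge k-\dim X^\perp\ge k-(85\varepsilon+420/\mu)n .
\]
As $\varepsilon$ was arbitrary, the result follows.
\end{proof}

\section{Applications to quantum codes}\label{sec:appl}

In characteristic two, every evaluation set carries GRS codes whose Euclidean hull is as large as possible; compare~\cite{GG}. To recall why, put $u_s=\prod_{t\ne s}(a_s-a_t)^{-1}$. Then $\sum_su_sa_s^i=0$ for $0\le i\le n-2$. Choose $v_s\in\F$ with $v_s^2=u_s$. The dual of $C=\GRS_k(a,v)$ is then $\GRS_{n-k}(a,v)$, so $\dim\hull(C)=\min\{k,n-k\}$. Theorem~\ref{thm:euclid} now shows that every $[n,k]$ GRS code satisfies
\begin{equation}\label{eq:cost}
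e(C)\le m\max\{0,2k-n\}+\frac n2 .
\end{equation}

\begin{theorem}\label{thm:main}
Let $q=2^m\ge4$ and $1\le k<n\le q^2$. For every integer $c$ with
\begin{equation}\label{eq:range}
\max\{0,2k-n\}+\frac{n}{2m}\le c\le k,
\end{equation}
there is a pure $[[n,n-2k+c,k+1;c]]_q$ code. It is an EAQMDS code if $k\le n/2$. The same holds for $n=q^2+1$ if the left side of \eqref{eq:range} is increased by $2$.
\end{theorem}

\begin{proof}
For $n\le q^2$, let $C$ be an $[n,k]$ GRS code. By \eqref{eq:cost} and Lemma~\ref{lem:steps}, some frame has $e_\beta(C)=mc$. Theorem~\ref{thm:stab} and Lemma~\ref{lem:dist} give the quantum code.

For $n=q^2+1$, let $C$ be an extended code. Use an optimal frame on its first $q^2$ coordinates and any form on the last one. The last form has rank $2m$, so
\[
e(C)\le m\max\{0,2k-q^2\}+\frac{q^2}{2}+m\le m\max\{0,2k-n\}+\frac n2+2m .
\]
We conclude as before.
\end{proof}

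Any code with these parameters has $c\ge\max\{0,2k-n\}$, because its dimension is nonnegative. Hence \eqref{eq:range} omits only an initial segment of length $n/(2m)$, which is $o(n)$ as $q\to\infty$. Table~\ref{table} compares Theorem~\ref{thm:main} with the lower bound of Theorem~\ref{thm:herm}. For these parameters the ratio of the two amounts is asymptotic to $m/2$.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$q$ & Code from Theorem~\ref{thm:main} & Hermitian GRS codes need\\
\hline\hline
$16$ & $[[256,32,129;32]]_{16}$ & $c\ge50$\\ \hline
$32$ & $[[1024,103,513;103]]_{32}$ & $c\ge226$\\ \hline
$64$ & $[[4096,342,2049;342]]_{64}$ & $c\ge962$\\ \hline
$128$ & $[[16384,1171,8193;1171]]_{128}$ & $c\ge3970$\\ \hline
$256$ & $[[65536,4096,32769;4096]]_{256}$ & $c\ge16130$\\ \hline
\end{tabular}
\end{center}
\caption{EAQMDS codes of length $n=q^2$ and distance $n/2+1$.}
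\label{table}
\end{table}

Half an ebit is what a single Majorana mode carries, and the assistance disappears if the sites are themselves fermionic. We recall the setting of~\cite{BTL}. A self-orthogonal binary $[2N,\ell]$ code defines a stabilizer code of dimension $2^{N-\ell}$ on $2N$ Majorana modes. A product of Majorana operators anticommutes with some stabilizer exactly when its support vector lies outside the dual code. We group the modes into sites of $2m$ modes, so that each site has dimension $q=2^m$.

\begin{corollary}\label{cor:fermion}
Let $q=2^m$, $n\le q^2$, and $1\le k\le n/2$. There is a Majorana stabilizer code of dimension $q^{n-2k}$, on $n$ sites of dimension $q$, that detects every error supported on at most $k$ sites. It uses no shared entanglement.
\end{corollary}

\begin{proof}
Take the self-orthogonal code $C=\GRS_k(a,v)$ above. Expand each coordinate in a basis of $\F$ over $\F_2$ that is orthonormal for $\Tr(xy)$; such a basis exists by~\cite{SL}. The result is a self-orthogonal binary $[2mn,2mk]$ code. Its dual is the expansion of $C^\perp$, and every nonzero word of $C^\perp$ occupies at least $k+1$ sites.
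\end{proof}

For $n=2k$ this is a fermionic state in which every half of the sites is maximally mixed, and it may have as many as $q^2$ sites. For ordinary qudits, the infinite families we know with this property have $O(q)$ sites~\cite{HZ}.

\section{Final Remarks}\label{sec:final}

For $q=2^m$, we proved that EAQMDS codes exist at every length up to $q^2+1$ and every distance up to $n/2+1$, for all but the first $n/(2m)+2$ values of $c$. We also determined asymptotically the entanglement cost of long Reed--Solomon codes of rate one half when $q$ is even or prime, and its order of magnitude for every $q$.

Two limitations should be kept in mind. Theorem~\ref{thm:main} says nothing about $c<n/(2m)$, and when $k$ is small compared with $n$ other constructions use less entanglement. Also, our lower bounds concern GRS codes and their additive equivalents only. We do not know whether a different MDS code of length near $q^2$ and rate one half can have cost $o(n)$. Such a code of cost zero would give an absolutely maximally entangled state on about $q^2$ qudits, and Theorem~\ref{thm:half} shows that the Reed--Solomon code does not give one.

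\end{document}
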